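\documentclass[letterpaper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\OL}{\mathcal{OL}_\infty}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A short proof of Eckhardt's theorem on strong NF algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Eckhardt's theorem that a $C^*$-algebra $A$ with $\OL(A)=1$ and a finite separating family of primitive ideals is a strong NF algebra. An almost invariant subspace is read off from a single dilation and then moved into an irreducible representation. The same argument gives Eckhardt's two dimension-free perturbation theorems, with better constants. In a separate subsection we remove the assumption on the primitive ideals, which answers a question of Junge, Ozawa and Ruan.
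\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a direct route from the $\OL$ structure of a $C^*$-algebra to the strong NF property. We begin with the two definitions.

A \emph{complete order embedding} is a completely positive complete isometry. Following Blackadar and Kirchberg \cite[Theorem 6.1.1]{BK97}, call $A$ \emph{strong NF} if each finite subset of $A$ lies arbitrarily close to the range of a complete order embedding of a finite dimensional $C^*$-algebra into $A$. The condition $\OL(A)=1$ of Junge, Ozawa and Ruan \cite{JOR} says that for each finite $F\subset A$ and $\delta>0$ there are a finite dimensional $C^*$-algebra $B$ and an injective linear map $\phi:B\to A$ with
\begin{equation}\label{eq:OL}
F\subset\phi(B),\qquad \|\phi\|_{cb}\le1,\qquad \|\phi^{-1}\|_{cb}\le1+\delta .
\end{equation}
Strong NF algebras satisfy this condition, and \cite[Question 6.1]{JOR} asks about the converse.

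\begin{question}\label{q}
Does $\OL(A)=1$ imply that $A$ is strong NF?
\end{question}

The main theorem of Eckhardt's paper \cite[Theorem 3.10]{E09} gives a positive answer when finitely many primitive ideals of $A$ have zero intersection. His proof first replaces $\phi$ by a unital completely positive map. It then perturbs parts of that map to complete order embeddings, using a minimax theorem and a lemma of Kerr and Li. The relevant summands of $B$ are located with Hamana's theory of ternary rings of operators, and the resulting projections are patched together.

We reprove this theorem as Theorem \ref{thm:main}, with none of those steps. We dilate $\phi^{-1}$ on one matrix summand of $B$. The resulting subspace is almost invariant, and it is almost generated by one vector (Lemma \ref{lem:dilation}). It can therefore be copied into any representation that approximates the functional of that vector (Lemma \ref{lem:transfer}). The whole proof consists of Sections \ref{s:dil}, \ref{s:transfer}, \ref{s:tech} and \ref{s:main}. As in \cite{E09}, it ends with the Blackadar--Kirchberg characterization of strong NF algebras.

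The other two subsections are not needed for Theorem \ref{thm:main}. Section \ref{s:perturb} recovers the two perturbation theorems of \cite{E09}. Section \ref{s:general} answers Question \ref{q} positively for every $C^*$-algebra; to our knowledge this is new.

Several ideas come from earlier work. Dilating $\phi^{-1}$ and testing on unitaries goes back to \cite[Theorem 3.2]{JOR}. Rank one operators are used to control the whole dilation from one vector in \cite[Lemma 2.6]{E08}. From \cite{E09} we keep the reduction to a minimal family of ideals, the use of Glimm's lemma, and the idea of applying a column of $\phi$ to a vector \cite[Lemma 2.20]{E09}. Our contribution is to carry this out for the original map $\phi$, with one argument for representations with and without compact operators.

Algebras need not be unital or separable, and ideals are closed and two-sided. We write $\widetilde A$ for $A$ if it is unital and for its unitization otherwise. The compact operators on $H$ are $K(H)$, and $M_n=B(\ell^2(n))$. For injective $\phi$, the inverse $\phi^{-1}$ is defined on the range of $\phi$. We abbreviate ``unital completely positive'' to UCP.

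\section{Perturbations}

In Sections \ref{s:dil} and \ref{s:transfer} we fix the following data.
\begin{itemize}
\item A number $0<\delta<1/25$, and an injective linear map $\phi:B\to A$ between $C^*$-algebras with $\dim B<\infty$, $\|\phi\|\le1$ and $\|\phi^{-1}\|_{cb}\le1+\delta$.
\item Elements $e\in A$ and $d\in B$ with $\|e\|=1$ and $\|\phi(d)-e\|\le\delta$. Thus $\|d\|\ge1-\delta$.
\item A simple summand $M_n$ of $B$ with $\|\bar d\|=\|d\|$, where $\bar b$ denotes the component of $b\in B$ in $M_n$.
\end{itemize}

\subsection{The dilation}\label{s:dil}

We use the extension and factorization theorems for completely bounded maps \cite[Theorems 8.2 and 8.4]{Paulsen}: a complete contraction from a subspace of $A$ into $M_n$ has the form $U^*\sigma(\cdot)W$, where $\sigma$ is a unital representation of $\widetilde A$ and $U,W$ are isometries.

\begin{lemma}\label{lem:dilation}
There are a unital representation $(\sigma,L)$ of $\widetilde A$, an isometry $W:\ell^2(n)\to L$, a unit vector $v\in\ell^2(n)$, and a linear map $w\mapsto y_w$ from $\ell^2(n)$ to $A$ with $\|y_w\|\le\|w\|/\|d\|$, such that
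\begin{align}
\|\sigma(\phi(c)^*\phi(b))W-W\bar c^{\,*}\bar b\|&\le3\sqrt\delta\,\|b\|\|c\| &&(b,c\in B),\label{eq:inv}\\
\|\sigma(y_we)Wv-Ww\|&\le4\sqrt\delta\,\|w\| &&(w\in\ell^2(n)).\label{eq:cyc}
\end{align}
\end{lemma}

\begin{proof}
Put $t=(1+\delta)^{-1}$. The map $\phi(b)\mapsto t\bar b$ is completely contractive, so $U^*\sigma(\phi(b))W=t\bar b$ with $\sigma,U,W$ as above. Let $u\in B$ be unitary. The contractions $X=\sigma(\phi(u))W$ and $Y=U\bar u$ satisfy $Y^*X=t1$, so
\[
(X-Y)^*(X-Y)\le2-2t\le2\delta .
\]
The same holds for $X=\sigma(\phi(u))^*U$ and $Y=W\bar u^*$. Every contraction in $B$ is an average of two unitaries, so
\[
\|\sigma(\phi(b))W-U\bar b\|\le\sqrt{2\delta}\,\|b\|,\qquad
\|\sigma(\phi(c))^*U-W\bar c^{\,*}\|\le\sqrt{2\delta}\,\|c\| .
\]
Applying these in succession gives \eqref{eq:inv}.

Choose unit vectors $v,v'$ with $\bar dv=\|d\|v'$. Let $c_w\in M_n\subset B$ be given by $c_w^*=\|d\|^{-1}\la\,\cdot\,,v'\ra w$, and put $y_w=\phi(c_w)^*$. Then $y_w$ is linear in $w$, $\|c_w\|=\|w\|/\|d\|$ and $c_w^*\bar dv=w$. By \eqref{eq:inv},
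\[
\|\sigma(y_w\phi(d))Wv-Ww\|\le3\sqrt\delta\,\|w\| .
\]
Replacing $\phi(d)$ by $e$ costs at most $\delta(1-\delta)^{-1}\|w\|\le\sqrt\delta\,\|w\|$.
\end{proof}

\subsection{Transfer to a given representation}\label{s:transfer}

\begin{defn}
Let $(\pi,H)$ be a representation of $A$. An element $e\in A$ is \emph{spatial} for $\pi$ if, for every positive functional $\omega$ on $A$, the functional $x\mapsto\omega(e^*xe)$ is a weak* limit of functionals $\la\pi(\cdot)\zeta,\zeta\ra$ with $\zeta\in H$.
\end{defn}

Glimm's lemma \cite[11.2.1]{Dixmier} says that if a $C^*$-algebra $C\subset B(H)$ contains no nonzero compact operator, then every positive functional on $C$ is a weak* limit of vector functionals. (To reduce to the unital case, restrict to $\overline{CH}$ and adjoin the identity; this creates no compact operators.)

\begin{lemma}\label{lem:spatial}
Let $\pi$ be faithful on an ideal $I$ containing $e$. If $\pi(A)\cap K(H)=\{0\}$, or if $\pi(e)$ has rank one, then $e$ is spatial for $\pi$.
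\end{lemma}

\begin{proof}
For $x\in\ker\pi$ we have $e^*xe\in I\cap\ker\pi=\{0\}$. So $\omega(e^*\,\cdot\,e)$ defines a positive functional on $\pi(A)$, and Glimm's lemma settles the first case. In the second case let the unit vector $\xi$ span the range of $\pi(e)$. Then $e^*xe=\la\pi(x)\xi,\xi\ra e^*e$, because both sides lie in $I$ and have the same image under $\pi$. Thus $\omega(e^*\,\cdot\,e)$ is itself a vector functional.
\end{proof}

\begin{lemma}\label{lem:transfer}
If $e$ is spatial for $(\pi,H)$, there is an isometry $V:\ell^2(n)\to H$ with
\begin{equation}\label{eq:V}
\|\pi(\phi(c)^*\phi(b))V-V\bar c^{\,*}\bar b\|\le22\sqrt\delta\,\|b\|\|c\|\qquad(b,c\in B).
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:dilation} and put $\eta=\sigma(e)Wv$. For contractions $b,c\in B$ and a unit vector $w$, \eqref{eq:inv} and \eqref{eq:cyc} give
\begin{equation}\label{eq:eta}
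\bigl|\|\sigma(y_w)\eta\|-1\bigr|\le4\sqrt\delta,\qquad
\|\sigma(\phi(c)^*\phi(b)y_w-y_{\bar c^{\,*}\bar bw})\eta\|\le11\sqrt\delta .
\end{equation}
As $x$ runs over the elements of $A$ to which $\sigma$ is applied in \eqref{eq:eta}, $x^*x$ stays in a bounded subset of a finite dimensional space. The functional $\la\sigma(\cdot)\eta,\eta\ra$ has the form $\omega(e^*\,\cdot\,e)$. So there is $\zeta\in H$ with $\bigl|\|\pi(x)\zeta\|-\|\sigma(x)\eta\|\bigr|\le\sqrt\delta$ for all these $x$.

Define $Z:\ell^2(n)\to H$ by $Zw=\pi(y_w)\zeta$. By \eqref{eq:eta},
\[
\bigl\||Z|-1\bigr\|\le5\sqrt\delta<1,\qquad
\|\pi(\phi(c)^*\phi(b))Z-Z\bar c^{\,*}\bar b\|\le12\sqrt\delta .
\]
The isometry $V=Z|Z|^{-1}$ is within $5\sqrt\delta$ of $Z$, and \eqref{eq:V} follows.
\end{proof}

\subsection{Completely positive maps}\label{s:perturb}

The next result contains \cite[Theorems 2.22 and 2.27]{E09}, where the bounds for $\|\phi-\psi\|_{cb}$ are $272\delta^{1/4}$ in case (i) and $1360\delta^{1/32}$ in case (ii). The averaging step is the one used in \cite[Proposition 2.2]{E09}, which follows Christensen.

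\begin{theorem}\label{thm:perturb}
Let $\delta>0$, and let $\phi:M_n\to B(H)$ be an injective completely positive contraction with $\|\phi^{-1}\|_{cb}\le1+\delta$. Assume that either
\begin{enumerate}
\item[(i)] $C^*(\phi(M_n))\cap K(H)=\{0\}$, or
\item[(ii)] $\|\phi(x)-p\|\le\delta$ for some $x\in M_n$ and some rank one projection $p$.
\end{enumerate}
Then $\|\phi-\psi\|_{cb}\le60\delta^{1/4}$ for some complete order embedding $\psi:M_n\to B(H)$. In case \textup{(ii)}, $\|\phi(r)-p\|\le100\sqrt\delta$ for some rank one projection $r\in M_n$.
\end{theorem}

\begin{proof}
Injectivity forces $\dim H\ge n$, so for $\delta\ge1/25$ any $\psi$ and $r$ will do. Let $\delta<1/25$ and $h=\phi(1)$. In case (i) take $A=C^*(\phi(M_n))$, $d=\|h\|^{-1}1$ and $e=\phi(d)$. In case (ii) take $A=B(H)$, $d=x$ and $e=p$. By Lemma \ref{lem:spatial}, $e$ is spatial for the inclusion $A\subset B(H)$, so we have an isometry $V$ as in \eqref{eq:V}. Taking $b=c=1$ gives $\|(1-h)V\|\le\|(1-h^2)V\|\le22\sqrt\delta$. Also $\|\phi(b)hV-Vb\|\le22\sqrt\delta\|b\|$ by \eqref{eq:V}, so
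\begin{equation}\label{eq:normest}
\|\phi(b)V-Vb\|\le44\sqrt\delta\,\|b\|\qquad(b\in M_n).
\end{equation}

Write $\phi=S^*\rho(\cdot)S$ with $\rho$ a unital representation and $\|S\|\le1$. For unitary $u$,
\[
\|\rho(u)SVu^*-SV\|^2\le2\|1-V^*\phi(u)Vu^*\|\le88\sqrt\delta .
\]
Hence the Haar average $T=\int\rho(u)SVu^*\,du$ satisfies $\|T-SV\|\le10\delta^{1/4}$ and $\rho(b)T=Tb$. Therefore
\[
\Delta(b):=\phi(b)V-Vb=S^*\rho(b)(SV-T)+S^*(T-SV)b+(h-1)Vb,
\]
and $\|\Delta\|_{cb}\le20\delta^{1/4}+22\sqrt\delta\le30\delta^{1/4}$. With $P=VV^*$, the map
\[
\psi(b)=VbV^*+(1-P)\phi(b)(1-P)
\]
is a complete order embedding. Since $\phi(b)-\psi(b)=\Delta(b)V^*+V\Delta(b^*)^*(1-P)$, we get $\|\phi-\psi\|_{cb}\le60\delta^{1/4}$.

In case (ii) write $V^*pV=\mu r$ with $0\le\mu\le1$ and $r$ a rank one projection. Since $1-\delta\le\|x\|\le(1+\delta)^2$, \eqref{eq:normest} gives $\|x-\mu r\|\le48\sqrt\delta$, and then $1-\mu\le\delta+48\sqrt\delta$. So $\|\phi(r)-p\|\le\|r-x\|+\delta\le100\sqrt\delta$.
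\end{proof}

\section{Strong NF algebras}

\subsection{Technical results}\label{s:tech}

A $C^*$-algebra $A$ is \emph{inner quasidiagonal} \cite{BK01} if for each finite $F\subset A$ and $\epsilon>0$ there are a representation $\pi$ and a finite rank projection $P\in\pi(A)''$ with
\[
\|[P,\pi(a)]\|<\epsilon,\qquad\|P\pi(a)P\|>\|a\|-\epsilon\qquad(a\in F).
\]

\begin{theorem}[Blackadar--Kirchberg]\label{thm:BK}
A nuclear, inner quasidiagonal $C^*$-algebra is strong NF.
\end{theorem}

For separable algebras this is \cite[Theorem 4.5]{BK01}. The general case follows because nuclearity and inner quasidiagonality are both separably inheritable in the sense of \cite[II.8.5]{Bla}; for the latter see \cite[Proposition 6.3]{BK07}. Each finite set therefore lies in a separable subalgebra with both properties.

Every $C^*$-algebra with $\OL(A)=1$ is nuclear, by \cite[Theorem 2.9]{Pisier96}; see \cite[Section 1]{JOR}. So only inner quasidiagonality has to be proved. The next lemma shows that it is enough to keep one element from vanishing.

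\begin{defn}
An irreducible representation $(\pi,H)$ of $A$ is \emph{good} if there is $e_0\in A$ with $\pi(e_0)\ne0$ and the following property. For each $e\in Ae_0$ with $\pi(e)\ne0$, there is a net of finite rank projections $P_\lambda\in B(H)$ such that
\[
\|[P_\lambda,\pi(a)]\|\to0\quad(a\in A),\qquad\liminf_\lambda\|P_\lambda\pi(e^*e)P_\lambda\|>0 .
\]
\end{defn}

\begin{lemma}\label{lem:good}
If $A$ has a separating family of good representations, then $A$ is inner quasidiagonal.
\end{lemma}

\begin{proof}
Fix $F$ and $\epsilon$, and first consider one good $\pi$. Let $a_1,\dots,a_m$ be the elements of $F$ with $\|\pi(a_i)\|\ge\epsilon$, and put $f_i=(|a_i|-\|\pi(a_i)\|+\epsilon)_+\in A$. Each $\pi(f_i)$ is nonzero. By irreducibility there are $z_0,\dots,z_m\in A$ such that
\[
e=z_0f_1z_1f_2\cdots f_mz_me_0
\]
has $\pi(e)\ne0$. Take the net $(P_\lambda)$ for this $e$, and let $N(a)$ be the limit of $\|P_\lambda\pi(a)P_\lambda\|$ along an ultrafilter containing the tails of the net. The compressions are asymptotically multiplicative, so $N$ is a $C^*$-seminorm. Since $N(e)>0$, every $N(f_i)>0$, which means $N(a_i)>\|\pi(a_i)\|-\epsilon$. Hence some $P=P_\lambda$ satisfies
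\begin{equation}\label{eq:one}
\|[P,\pi(a)]\|<\epsilon,\qquad\|P\pi(a)P\|>\|\pi(a)\|-\epsilon\qquad(a\in F).
\end{equation}

Now choose finitely many pairwise inequivalent good representations $(\pi_j,H_j)$ with $\max_j\|\pi_j(a)\|>\|a\|-\epsilon$ for $a\in F$, and projections $P_j$ as in \eqref{eq:one}. Then $\bigoplus P_j$ lies in $\bigoplus B(H_j)=(\bigoplus\pi_j)(A)''$ and satisfies the required inequalities with $2\epsilon$.
\end{proof}

\subsection{Finite separating families}\label{s:main}

\begin{theorem}[Eckhardt]\label{thm:main}
Suppose that $\OL(A)=1$ and that $A$ has primitive ideals $J_1,\dots,J_m$ with zero intersection. Then $A$ is strong NF.
\end{theorem}

\begin{proof}
We may assume that no $J_j$ can be omitted. Fix $j$ and an irreducible representation $(\pi,H)$ with kernel $J_j$. By Lemma \ref{lem:good} and Theorem \ref{thm:BK}, it suffices to show that $\pi$ is good.

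The ideal $I=\bigcap_{i\ne j}J_i$ is nonzero, and $\pi$ is faithful on it. (If $m=1$, then $I=A$.) Choose a nonzero $e_0\in I$. If $\pi(A)$ contains a nonzero compact operator, then it contains $K(H)$, and after multiplying $e_0$ by a suitable element of $A$ we may assume that $\pi(e_0)$ has rank one. By Lemma \ref{lem:spatial}, every nonzero $e\in Ae_0$ is spatial for $\pi$. Fix such an $e$, scaled to have norm one.

Given a finite set $G$ of positive elements of $A$ and $0<\delta<1/25$, choose $\phi$ as in \eqref{eq:OL} whose range contains $e$ and $a^{1/2}$ for all $a\in G$. Apply Lemma \ref{lem:transfer} with $d=\phi^{-1}(e)$, and put $P=VV^*$. For $a\in G$, \eqref{eq:V} with $b=c=\phi^{-1}(a^{1/2})$ gives
\[
\|[P,\pi(a)]\|=\|(1-P)\pi(a)V\|\le22\sqrt\delta\,(1+\delta)^2\|a\| .
\]
Since $\|\bar d\|=\|d\|\ge1$, \eqref{eq:V} with $b=c=d$ gives
\[
\|P\pi(e^*e)P\|\ge1-22\sqrt\delta .
\]
These projections, indexed by $(G,\delta)$, form the required net.
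\end{proof}

\subsection{Arbitrary families}\label{s:general}

In general $\pi$ need not be faithful on any nonzero ideal. For a generic $\pi$, however, there are ideals that almost annihilate $\ker\pi$. The argument for this is the one behind Dixmier's separated points \cite[3.9.4]{Dixmier}. Baire's theorem was applied to Question \ref{q} already in \cite[Theorem 5.4]{E08}.

\begin{lemma}\label{lem:generic}
A separable $C^*$-algebra $D$ has a separating family of irreducible representations $(\pi,H)$ with the following properties.
\begin{enumerate}
\item[(a)] For each finite $E\subset\ker\pi$ and $\gamma>0$, there is an ideal $I$ with $\pi(I)\ne\{0\}$ and $\|xy\|\le\gamma\|y\|$ for all $x\in E$, $y\in I$.
\item[(b)] If $\pi(D)\cap K(H)\ne\{0\}$, there is $e_0\in D$ with $\pi(e_0)\ne0$ such that $\rho(e_0)$ has rank at most one for every irreducible $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
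The spectrum $\widehat D$ is a Baire space \cite[3.4.13]{Dixmier}. Its open sets are the sets $\widehat I=\{\rho:\rho(I)\ne\{0\}\}$ for ideals $I$. For $x$ in a countable dense set $X\subset D$, put $x'=(x^*x-\frac12)_+$. Consider the sets
\[
\{\rho:\|\rho(x)\|\le r\},\qquad\{\rho:\operatorname{rank}\rho(x')\le1\}\qquad(x\in X,\ 0<r\in\mathbb Q).
\]
They are closed: the first is where $(|x|-r)_+$ vanishes, and the second is where all commutators in $x'Dx'$ vanish. The representations lying outside all their boundaries are dense in $\widehat D$, so they separate $D$. Let $\pi$ be one of them. It is an interior point of each of the above sets that contains it.

For (a), take a rational $0<r<\gamma/2$ and approximate each element of $E$ within $r$ by an element of $X$. This gives a neighborhood $\widehat I$ of $\pi$ on which $\|\rho(x)\|\le\gamma$ for $x\in E$. For $y\in I$ we get $\|xy\|=\sup_{\rho\in\widehat I}\|\rho(xy)\|\le\gamma\|y\|$.

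For (b), choose $x\in X$ with $\pi(x^*x)$ at distance less than $\frac12$ from a rank one projection. Then $\pi(x')$ has rank one, so $\operatorname{rank}\rho(x')\le1$ on a neighborhood $\widehat I$ of $\pi$. Take $e_0=zx'$ with $z\in I$ and $\pi(zx')\ne0$.
\end{proof}

The next lemma replaces Lemma \ref{lem:transfer}. It adapts the cutting argument in Arveson's proof of Voiculescu's theorem \cite{Arveson}, and uses two standard results.
\begin{itemize}
\item A unital $*$-homomorphism from a separable nuclear $C^*$-algebra into a quotient has a UCP lift \cite{CE}. Recall that nuclearity passes to quotients.
\item Let $1\in C\subset B(H)$ be separable, with $H$ separable. A UCP map $C\to M_n$ that vanishes on $C\cap K(H)$ is the point-norm limit of maps $R_i^*(\cdot)R_i$, where the $R_i$ are isometries tending weakly to $0$ \cite[Lemma II.5.2]{Davidson}.
\end{itemize}

\begin{lemma}\label{lem:implement}
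Let $C\subset B(H)$ be a separable, nuclear, irreducible $C^*$-algebra containing $1$, with $\dim H=\infty$. Let $\Psi:C\to\prod M_{n_k}/\bigoplus M_{n_k}$ be a unital $*$-homomorphism. If $K(H)\subset C$, assume that $\Psi$ sends some rank one projection to the class of a sequence of rank one projections. Then there are isometries $V_k:\ell^2(n_k)\to H$ such that $(V_k^*xV_k)_k$ represents $\Psi(x)$ for all $x\in C$.
\end{lemma}

\begin{proof}
Lift $\Psi$ to UCP maps $\psi_k:C\to M_{n_k}$. If $C\cap K(H)=\{0\}$, apply the second result above to each $\psi_k$. So let $K(H)\subset C$. Fix a finite self-adjoint set $F\subset C$ containing $1$, and $\gamma>0$. By a diagonal argument and polar decomposition, it suffices to find operators $V_k$ with
\[
\limsup_k\|V_k^*xV_k-\psi_k(x)\|\le\gamma\qquad(x\in F).
\]

Let $s:C\to C$ be the quotient map onto $C/K(H)$ followed by a UCP lift. Then $s$ vanishes on $K(H)$, and $x-s(x)$ is always compact. Taking $h$ far out in a quasicentral approximate unit of finite rank positive contractions, we get
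\begin{equation}\label{eq:cut}
\|x-h^{1/2}xh^{1/2}-(1-h)^{1/2}s(x)(1-h)^{1/2}\|\le\gamma\qquad(x\in F).
\end{equation}
Let $p$ be the range projection of $h$. The restriction of $\Psi$ to the matrix algebra $pB(H)p$ lifts to a sequence of $*$-homomorphisms. All rank one projections are equivalent in $C$, so by hypothesis these have multiplicity one for large $k$. Thus, for large $k$, there are isometries $T_k:pH\to\ell^2(n_k)$ with $\|\psi_k(z)-T_kzT_k^*\|\to0$ for $z\in pB(H)p$.

Since $\psi_k\circ s$ vanishes on $K(H)$, there are isometries $R_k:\ell^2(n_k)\to H$ with
\[
\|R_k^*xR_k-\psi_k(s(x))\|<1/k,\qquad\|pxR_k\|<1/k\qquad(x\in F).
\]
Put $g_k=\psi_k((1-h)^{1/2})$ and $V_k=h^{1/2}T_k^*+R_kg_k$. For $x\in F$, the cross terms in $V_k^*xV_k$ tend to $0$, so
\[
V_k^*xV_k-\psi_k(h^{1/2}xh^{1/2})-g_k\psi_k(s(x))g_k\to0 .
\]
The $\psi_k$ are asymptotically multiplicative, so \eqref{eq:cut} finishes the proof.
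\end{proof}

\begin{theorem}\label{thm:general}
Every $C^*$-algebra $A$ with $\OL(A)=1$ is strong NF.
\end{theorem}

\begin{proof}
We first reduce to separable $A$. Starting from a given finite set, build separable subalgebras $A_1\subset A_2\subset\cdots$ as follows. For each rational $\delta$ and each finite subset $F$ of a countable dense subset of $A_l$, put the range of a map as in \eqref{eq:OL} into $A_{l+1}$. The closure of the union has $\OL=1$, since any sufficiently small perturbation of a linearly independent finite set is undone by a linear automorphism cb-close to the identity \cite[Lemma 2.13.2]{Pisier03}. It suffices to show that these separable subalgebras are strong NF.

So let $A$ be separable. Apply Lemma \ref{lem:generic} to $\widetilde A$, and let $(\pi,H)$ be a member of the resulting family with $\pi(A)\ne\{0\}$. By Lemma \ref{lem:good} and Theorem \ref{thm:BK}, it suffices to show that $\pi|_A$ is good. This is trivial if $\dim H<\infty$, so assume otherwise and put $C=\pi(\widetilde A)$. Choose $e_0\in A$ with $\pi(e_0)\ne0$. If $K(H)\subset C$, take it as in (b), multiplying by an element of $A$ if necessary. Fix $e\in Ae_0$ with $\|\pi(e)\|=1$.

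Let $(x_j)$ be dense in $\ker\pi\subset\widetilde A$, and let $(a_j)$ be dense in the positive cone of $A$. Let $I_k$ be given by (a) for $E=\{x_1,\dots,x_k\}$ and $\gamma=1/k$. Choose a contraction $z_k\in I_k$ with $\|\pi(z_ke)\|\ge\frac12$, and put $e_k=z_ke/\|z_ke\|\in A\cap I_k$. Choose $\phi_k$ as in \eqref{eq:OL}, with $\delta_k=1/(26k)$, whose range contains $e_k$ and $a_1^{1/2},\dots,a_k^{1/2}$. Lemma \ref{lem:dilation}, applied with $e_k$ and $d=\phi_k^{-1}(e_k)$, gives $\sigma_k$ and $W_k$; here $\|y_w\|\le\|w\|$. Define UCP maps $\psi_k=W_k^*\sigma_k(\cdot)W_k:\widetilde A\to M_{n_k}$.

By \eqref{eq:inv}, first for $a=a_j$ and then for all $a\in\widetilde A$,
\begin{equation}\label{eq:asymp}
\|\sigma_k(a)W_k-W_k\psi_k(a)\|=\|(1-W_kW_k^*)\sigma_k(a)W_k\|\to0 .
\end{equation}
Since $y_we_k\in I_k$, \eqref{eq:cyc} gives
\begin{gather*}
\|\sigma_k(x_j)W_k\|\le1/k+4\sqrt{\delta_k}\,\|x_j\|\qquad(j\le k),\\
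1-4\sqrt{\delta_k}\le\|\sigma_k(e_k)W_k\|\le2\|\sigma_k(e)W_k\| .
\end{gather*}
Thus the $\psi_k$ are asymptotically multiplicative and tend to $0$ on $\ker\pi$, while $\liminf_k\|\psi_k(e^*e)\|\ge\frac14$. They induce a unital $*$-homomorphism $\Psi:C\to\prod M_{n_k}/\bigoplus M_{n_k}$.

Suppose that $K(H)\subset C$, and put $g=e^*e$. Then $\pi(g)$ is a rank one projection, and $g\widetilde Ag$ is commutative by (b). Represent $\Psi(\pi(g))$ by projections $q_k$; these are nonzero for large $k$. Let $m_k,m_k'\in M_{n_k}$ be any contractions. By \eqref{eq:inv}, the contractions $t_k=\phi_k(1)^*\phi_k(m_k)$ satisfy $\|\sigma_k(t_k)W_k-W_km_k\|\to0$, and there are corresponding $t_k'$ for $m_k'$. Since $gt_kg$ commutes with $gt_k'g$, \eqref{eq:asymp} gives
\[
\|[q_km_kq_k,\,q_km_k'q_k]\|\to0 .
\]
As the contractions were arbitrary, $q_k$ has rank one for large $k$.

So Lemma \ref{lem:implement} applies in either case. Put $P_k=V_kV_k^*$. For $x\in C$,
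\[
\|(1-P_k)xV_k\|^2=\|V_k^*x^*xV_k-(V_k^*xV_k)^*(V_k^*xV_k)\|\to0 .
\]
Hence $\|[P_k,x]\|\to0$ for all $x\in C$, and $\liminf_k\|P_k\pi(e^*e)P_k\|\ge\frac14$. Thus $\pi|_A$ is good.
\end{proof}

\section{Concluding Remarks}

The paper \cite{E09} closes with the algebra $C[0,1]\otimes\mathcal B$, where $\mathcal B$ is L.~G.~Brown's primitive, nuclear, quasidiagonal algebra that is not inner quasidiagonal. As noted there, this tensor product has no separating family of quasidiagonal irreducible representations, so it is not strong NF by \cite[Corollary 1.2]{BK07}. Its $\OL$ constant was left undecided. Theorem \ref{thm:general} shows that it is greater than $1$.

Theorem \ref{thm:general} does not come from a general perturbation theorem. By \cite[Corollary 2.17]{E09}, Theorem \ref{thm:perturb} fails if hypotheses (i) and (ii) are both dropped. Section \ref{s:general} avoids this obstruction because it fixes the finite set before choosing $\phi$, and transfers only the approximations on that set.

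\end{document}
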